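# Water waves with a symmetric surface and nonzero impulse are traveling waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström, Holden and Raynaud proved that a water wave whose surface, velocity and pressure are symmetric at all times is a traveling wave. Later refinements still assume symmetry of some part of the velocity field. We remove all assumptions on the symmetry of the velocity and the pressure for periodic irrotational waves of finite depth, with or without surface tension and of any amplitude. If the surface alone is symmetric at each time, then either the wave is traveling, or its impulse is zero and the flow has the mirror symmetry of a standing wave. This statement is false for the linearized equations.

## 1. Introduction and main result

Let $g>0$, $\sigma\ge0$, and let $I$ be an open time interval. In the domain $0<y<\eta(t,x)$ consider

$$
\begin{gathered}
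u_t+uu_x+vu_y=-P_x,\qquad v_t+uv_x+vv_y=-P_y-g,\\
u_x+v_y=0,\qquad u_y-v_x=0,\\
v=\eta_t+u\eta_x,\quad P=P_0-\sigma\kappa\quad\text{on }y=\eta,\qquad v=0\quad\text{on }y=0,
\end{gathered}\tag{1}
$$

where $\kappa=\eta_{xx}(1+\eta_x^2)^{-3/2}$. Solutions are assumed to be $C^\infty$ up to the boundary and $2\pi$-periodic in $x$, with $\eta>0$. The mean depth, mean current and impulse,

$$
d=\frac1{2\pi}\int_0^{2\pi}\eta\,dx,\qquad U=\frac1{2\pi}\int_0^{2\pi}u(t,x,0)\,dx,\qquad M=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\eta(u-U)\,dy\,dx,
$$

are constants of motion.

### Previous results

Ehrnström, Holden and Raynaud [1, Theorem 4.1] allow vorticity and assume uniqueness for the Cauchy problem. They prove that a gravity wave is traveling if $\eta,u,P$ are even and $v$ is odd about a $C^1$ axis $x=\lambda(t)$. Bruell, Ehrnström, Geyer and Pei [2] extended the underlying parity principle to nonlocal equations, systems and higher dimensions. Further model equations are treated in [3].

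For the periodic Euler equations, the weakest hypotheses I know of are due to Kogelbauer and Stan. For constant vorticity it suffices that the surface *and the horizontal velocity on the surface* be symmetric [5]. Stan [6] extended this to waves with surface tension. For irrotational waves, symmetry assumptions on the flow at the bed also suffice [4].

All of these results assume a symmetry of the velocity.

### The new result

Call the flow at a given time *mirror symmetric* about a vertical line if $\eta,v,P$ are even and $u-U$ is **odd** about that line.

**Theorem 1.** *Let $(\eta,u,v,P)$ solve (1) on $I$. Suppose that for each $t\in I$ the function $\eta(t,\cdot)$ is even about some point.*

*(a) If $M\ne0$, the solution is a traveling wave: for some constant $c$, it depends only on $x-ct$ and $y$.*

*(b) If $M=0$, the flow is mirror symmetric at every time. Near each time in a dense open subset of $I$, the mirror can be taken of the form $x=x_0+Ut$.*

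The theorem assumes neither regularity of the axis nor uniqueness for the Cauchy problem. With uniqueness, as assumed in [1], a single mirror $x=x_0+Ut$ works on all of $I$ in (b), because the reflected solution agrees with the original one at some time.

Three examples show the role of the hypotheses.

1. *Zero impulse must be excluded in (a).* A fluid released from rest with an even, nonflat surface keeps an even surface and is not a traveling wave.
2. *Nonlinearity is essential.* The linear wave $a\cos(x-\omega t)+b\cos(x+\omega t)$, with $0<b<a$, is a sinusoid at each time, hence symmetric. It is not traveling, and its axis moves with variable speed. So an argument that applies equally to the linearized problem cannot prove Theorem 1.
3. *General vorticity cannot be allowed.* Under a flat surface, take a shear flow with constant speeds $c_1\ne c_2$ in two layers. In each layer insert a periodic row of compactly supported circular vortices drifting with that layer (compare [13]). This exact solution is neither traveling nor mirror symmetric.

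Nonzero constant vorticity and infinite depth are not treated here.

Theorem 1 follows from a local statement.

**Proposition 2.** *Let $U=0$. Suppose that on an open time interval $\eta(t,\cdot)$ is nonconstant and even about $\lambda(t)$, with $\lambda$ smooth. Then $\dot\lambda$ is constant. If $M\neq0$, the solution travels with speed $\dot\lambda$. If $M=0$, then $\dot\lambda=0$ and the flow is mirror symmetric about $x=\lambda$.*

*Proof of Theorem 1.* A Galilean transformation makes $U=0$, so there is a periodic velocity potential. Suppose $\eta(t_0,\cdot)$ is nonconstant, and choose a Fourier coefficient $\hat\eta_k(t_0)\ne0$ with $k\ge1$. Near $t_0$ choose a smooth $\lambda_0(t)$ making $e^{ik\lambda_0}\hat\eta_k$ real. Modulo $2\pi$, every axis is one of the $2k$ functions $\lambda_0+j\pi/k$. The set of times at which a given one of these is an axis is closed. The interiors of these finitely many sets therefore have dense union near $t_0$, and Proposition 2 applies on each of them.

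If $M\ne0$, the surface is never flat, because a flat surface and a periodic potential give $M=0$. By density and continuity, $\ddot\lambda_0=0$ and $(\partial_t+\dot\lambda_0\partial_x)(\eta,u,v,P)=0$ near each $t_0$. The speed is determined by $\eta$ and is locally constant, so it is constant on $I$.

If $M=0$, the fluid is at rest in the interior of the set of times at which the surface is flat. Together with Proposition 2, this gives the dense open set in (b). Mirror symmetry at the remaining times follows by taking limits of mirrors modulo $2\pi$. ∎

The main task in Proposition 2 is to exclude an accelerating axis. We show that acceleration makes the conformal map of the fluid domain algebraic over a field generated by its reflection in the surface (§4). A count of algebraic conjugates rules out complex singularities (§5), so the map is entire (§6). This turns out to be impossible (§7).

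The initial analytic continuation uses Lewy's reflection method [7]. The study of water waves through the complex singularities of the conformal map, in particular square-root branch points, is well established; see [10, 11, 12].

## 2. Splitting the flow

Assume the hypotheses of Proposition 2. Put $q=\dot\lambda$ and use $x-\lambda(t)$ as the new coordinate $x$, so that $\eta$ is even. Write $(u,v)=\nabla\phi$ with $\phi$ periodic, and split $\phi=\phi_e+\phi_o$ into its even and odd parts.

Let $w=\xi+i\zeta$ be the conformal map of the fluid domain onto a strip $0<\zeta<h(t)$, normalized so that $\xi-x$ is odd and $2\pi$-periodic (see [8, Appendix A]). Let $Z(t,w)=w+f(t,w)$ be its inverse. Primes denote $\partial_w$. Since $\zeta/h$ solves a Dirichlet problem in a smoothly varying smooth domain, $h$ and $Z$ are smooth in all variables up to the boundary. Also $Z'\ne0$ on the closed strip.

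The kinematic condition is $\eta_t=\nabla(\phi-qx)\cdot(-\eta_x,1)$. Its even part says that the surface is transported by $\nabla\phi_e$. Its odd part says that the odd periodic harmonic function $\phi_o-q(x-\xi)$ has zero Neumann data. Hence

$$\phi=\phi_e+q(x-\xi).\tag{2}$$

Over one period, $\iint\xi_x=\iint\zeta_y=2\pi h=\iint|\nabla\zeta|^2$. Therefore

$$M=q(d-h),\qquad d-h=\frac1{2\pi}\iint|\nabla(y-\zeta)|^2>0.\tag{3}$$

If $M=0$, then $q=0$ and $\phi=\phi_e$, and $P$ is even by Bernoulli's law. This proves Proposition 2 for $M=0$.

From now on $M\ne0$, so $q$ never vanishes. Put

$$\nu=\frac{\dot q}{2q}.$$

Then (3) gives $\dot h=2\nu(d-h)$.

On the surface, Bernoulli's law reads $\phi_t+\frac12|\nabla(\phi-qx)|^2+gy-\sigma\kappa=C(t)$. By (2), its odd and even parts are

$$\xi_t+\nabla\phi_e\cdot\nabla\xi=2\nu(x-\xi),\tag{4}$$

$$\partial_t\phi_e+\tfrac12|\nabla\phi_e|^2+\tfrac12q^2|\nabla\xi|^2+gy-\sigma\kappa=C(t).\tag{5}$$

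Let $E=(\partial_x\phi_e-i\partial_y\phi_e)\circ Z$. Both $f$ and $E$ are real on the real axis. By reflection they extend to **odd**, periodic holomorphic functions in $|\operatorname{Im}w|<h$. For $h\le\operatorname{Im}w\le3h$ define

$$Y(t,w)=Z(t,w-2ih)+2id,\qquad F(t,w)=E(t,w-2ih).$$

On the line $\operatorname{Im}w=h$ we have $Y=\bar Z+2id$ and $F=\bar E$.

By (4), a surface point moving with velocity $\nabla\phi_e$ satisfies $\dot w=2\nu(x-\xi)+i\dot h=\nu(Z+Y-2w)$. The derivative along this motion is thus

$$D=\partial_t+b\,\partial_w,\qquad b=\nu(Z+Y-2w),$$

and on that line

$$DZ=F,\qquad DY=E.\tag{A}$$

The gradient of the first two terms in (5) is the acceleration $D^2Z$. Differentiating (5) along the surface gives

$$Y'D^2Z+Z'D^2Y-ig(Z'-Y')+\Theta'=0,\tag{B}$$

where

$$\Theta=\frac{q^2}{J}-2\sigma\kappa,\qquad J=Z'Y',\qquad \kappa=\frac1{2i\sqrt J}\Big(\frac{Z''}{Z'}-\frac{Y''}{Y'}\Big).$$

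**The case $\nu\equiv0$.** Here (A) gives $Z_t=\bar E$ on $\operatorname{Im}w=h$. The periodic function $Z_t+E$ is real on both sides of the strip $0<\operatorname{Im}w<h$. So it is constant, and it vanishes by oddness. Then $E$ is imaginary on the upper side, so $E^2$ is real on both sides, and likewise $E=0$. Hence $Z_t=0$, and by (2) the solution travels with the constant speed $q$.

**Standing assumption.** For the rest of the paper we suppose that $\nu\ne0$ on some interval, and derive a contradiction. This will prove Proposition 2.

On this interval $E(t,\cdot)\not\equiv0$ for every $t$. Otherwise $Z_t/Z'$ would be periodic, holomorphic and real on the real axis, with imaginary part $-\operatorname{Im}b=-\dot h\ne0$ on $\operatorname{Im}w=h$. This is impossible, because its mean values on the two lines agree.

Using $DZ=F$, we rewrite (B) as

$$Z'Q_2+Q_1+\Theta'=0,\tag{6}$$

where

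$$Q_2=D^2Y-ig=\nu^2Y''Z^2+\cdots,\qquad Q_1=Y'(DF+ig)=\nu Y'F'Z+\cdots .$$

Here $Q_j$ is a polynomial in $Z$ of degree at most $j$. Its coefficients are polynomials in $w,\nu,\dot\nu,Y,F$ and the partial derivatives of $Y$ and $F$.

## 3. Analyticity

Fix a time $t_0$ in the interval. Put $h_0=h(t_0)$ and $S_H=\{|\operatorname{Im}w|<H\}$.

**Lemma 3.** *There are $H>h_0$ and a complex disc $\Delta$ centered at $t_0$ such that $f,E$ extend holomorphically to $\Delta\times S_H$, and $q,\nu,h$ extend holomorphically to $\Delta$, with $q\nu\neq0$ and $2|h-h_0|<\min(h_0,H-h_0)$.*

*Proof.* **Space.** For fixed real $t$, (6) is an ordinary differential equation for $Z$, of order two if $\sigma=0$ and of order three if $\sigma>0$. Near the line $\operatorname{Im}w=h$ it can be solved for the highest derivative, since $q\ne0$ and $J>0$ on the line. Its coefficients are holomorphic above the line and smooth up to it.

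Picard iteration in a small upper half-disc gives a holomorphic solution. By uniqueness it agrees with $Z$ on the diameter, and by Morera's theorem it continues $Z$. The radius and the bounds are locally uniform in $t$. So for some $\rho_0>0$, $f$ is holomorphic and uniformly bounded in $S_{h+\rho_0}$ for $t$ near $t_0$.

**Time.** Use $\tau=\log|q|$ as the time variable, and put $\mu=\dot\tau=2\nu$. Both $q$ and $h=d-M/q$ are analytic in $\tau$. The equation $DZ=F$ becomes

$$f_\tau(\xi+ih)+\Lambda(\xi)=\mu^{-1}E(\xi-ih),\tag{7}$$

$$\Lambda=\Big[\tfrac12f(\xi+ih)+\tfrac12f(\xi-ih)+i(d-h)\Big]\big(1+f'(\xi+ih)\big).$$

Write $f=\sum f_ne^{inw}$, $\Lambda=\sum\Lambda_ne^{in\xi}$, and $p_n=e^{nh}f_n$ for $n\ge1$. Since $f$ and $E$ are odd, we can eliminate $E$ between the modes $\pm n$ of (7):

$$\partial_\tau p_n=n(d-h)p_n+\frac{\Lambda_{-n}+e^{-2nh}\Lambda_n}{1-e^{-4nh}}.$$

The Fourier coefficients of $f(\xi\pm ih)$ are $\pm p_n$ and $\pm e^{-2nh}p_n$. So the right side is holomorphic in $\tau$ and a quadratic polynomial in $p$. Put $\|p\|_\rho=\sum e^{n\rho}|p_n|$. On bounded sets, the right side is bounded and Lipschitz from $\|\cdot\|_\rho$ to $\|\cdot\|_{\rho'}$, with constants $C/(\rho-\rho')$, for $0<\rho'<\rho\le\rho_0/2$.

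Under these hypotheses the abstract Cauchy–Kovalevskaya theorem [9] gives a local solution holomorphic in $\tau$, which is unique among solutions continuous for real $\tau$ in these norms. Our $p$ is such a solution, by the first step. Hence $f$, and by (7) also $E/\mu$, are jointly holomorphic in $(\tau,w)$ on a strip wider than $S_{h_0}$.

Finally write $D=\mu D_1$, so that $D^2=\mu^2D_1^2+\frac12\partial_\tau(\mu^2)D_1$. Evaluated at $w=\xi_0+ih$, equation (B) is a linear differential equation for $\mu^2$ with coefficients analytic in $\tau$. Its leading coefficient is $\mu^{-1}\operatorname{Re}(EZ')$, and $\operatorname{Re}(EZ')$ is the derivative of $\phi_e$ along the surface. Since $E\not\equiv0$, this is nonzero for some $\xi_0$. So $\mu$ is analytic in $\tau$, and $\dot\tau=\mu$ shows that $\tau$ is analytic in $t$. Now take $\Delta$ small. ∎

## 4. Algebraicity

Let $k$ be the field generated by $w$ and the meromorphic functions on $\Delta$. Inside the field of meromorphic germs at $(t_0,ih_0)$, define two subfields:

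- $L_0$ is generated over $k$ by $Z,E$ and all their partial derivatives.
- $L_1$ is generated over $k$ by $Y,F$ and all their partial derivatives.

By the identity theorem, (A) and (B) hold as identities of germs.

We use two standard facts in characteristic zero. The field of formal Puiseux series over an algebraically closed field is algebraically closed. Derivations extend uniquely to algebraic extensions. In particular, Puiseux expansions of algebraic elements may be differentiated term by term, and conjugate elements over a differential field satisfy the same differential equations over that field.

We need three nondegeneracy properties:

$$Y''\neq0,\qquad (F'Y')'\ne0,\qquad \Big(\frac{F'}{(1/Y')'}\Big)'\ne0.\tag{8}$$

The first holds because the surface is not flat. If the second failed, then $E'=C(t)/Z'$. For real $t$ we have $Z'>0$ on the real axis, so integration over a period gives $C=0$. If the third failed, then $E'=C(t)(1/Z')'$, where the left side is even and the right side is odd. In either case $E'=0$, and so $E=0$, which was excluded.

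**Lemma 4.** *$Z$ is algebraic over $L_1$.*

*Proof.* Suppose $Z$ is transcendental. On $L_1(Z)$ and its algebraic closure $K$ we have

$$\partial_w=\partial_w^0+Z'\partial_Z,\qquad D=\partial_t^0+b\,\partial^0_w+F\partial_Z,\tag{9}$$

where the superscript $0$ means that $Z$ is held fixed. In particular $D$ preserves $K$. For any $G$ we have $D(G')=(DG)'-b'G'$, where $b'=\nu(Z'+Y'-2)$. Taking $G=Z$ gives

$$D(Z')=F'-\nu(Z'+Y'-2)Z'.\tag{10}$$

**Step 1: $Z'\in K$ when $\sigma=0$.** For $R=1/Z'$, equations (10) and (6) give

$$DR=-F'R^2+\nu(Y'-2)R+\nu,\qquad R'=\frac{Y''}{Y'}R-\frac{Y'}{q^2}\Big(Q_1+\frac{Q_2}R\Big).$$

Substitute these into $D(R')-(DR)'+b'R'=0$. The left side becomes a Laurent polynomial in $R$ over $L_1[Z]$. Its $R^2$ coefficient is $F''+F'Y''/Y'$, which is nonzero by (8). So $R\in K$.

**Step 2: $Z'\in K$ when $\sigma>0$.** Put $r=(Z')^{-1/2}$ and $\tilde r=(Y')^{-1/2}\in K$, with $r\tilde r=J^{-1/2}$. Suppose $r$ is transcendental over $K$. Since $\kappa=i(r'\tilde r-r\tilde r')$, equation (6) reads

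$$2i\sigma(r''\tilde r-r\tilde r'')=q^2(r^2\tilde r^2)'+Q_2r^{-2}+Q_1.\tag{11}$$

From (10),

$$Dr=\tfrac\nu2r^{-1}+\tfrac\nu2(Y'-2)r-\tfrac12F'r^3,$$

and hence

$$D(r')=-\tfrac12\big(3\nu r^{-2}+\nu(Y'-2)+3F'r^2\big)r'+\tfrac12(\nu Y''r-F''r^3).\tag{12}$$

By (11) and (12), both $r''$ and $D(r'')$ are affine in $r'$ over $K(r)$. On the other hand, $D(r'')=(D(r'))'-b'r''$ is quadratic in $r'$, with leading coefficient $3(\nu r^{-3}-F'r)\ne0$. So $r'$ is algebraic over $K(r)$.

Expand $r'$ in ascending fractional powers of $r$ with coefficients in $K$. Let $\alpha$ be the lowest exponent, with $\alpha=\infty$ if $r'=0$. By (9),

$$r''=(\partial_w^0+r^{-2}\partial_Z+r'\partial_r)\,r'.$$

If $\alpha>0$, nothing in (11) can cancel the nonzero term $Q_2r^{-2}$. So $\alpha\le0$. The coefficients of $r^{\alpha-2}$ in (12) then give $\alpha=-3$. But now $r''$ has order $-7$, while all other terms in (11) have order at least $-2$. This contradiction shows that $Z'\in K$.

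**Step 3.** We can now expand $Z'=cZ^\alpha+\cdots$ in descending fractional powers of $Z$, with coefficients algebraic over $L_1$ and $c\ne0$. By (9),

$$D(Z')=\nu c'Z^{\alpha+1}+\text{terms of lower degree}.$$

If $\alpha>1$, the right side of (10) has degree $2\alpha>\alpha+1$. Hence $\alpha\le1$, and so $\partial_w$ does not raise degrees.

In (6), the term $Z'Q_2$ has degree exactly $\alpha+2$. The terms $Q_1$, $(1/J)'$ and $\kappa'$ have degrees at most $1$, $-\alpha$ and $-\alpha/2$, respectively. Hence $\alpha\le-1$. Since $F'\ne0$, equation (10) now forces $\alpha=-1$ and $\nu c'=F'$.

Put $m=cY'$. The terms of degree one in (6) give

$$0=\nu^2cY''+\nu Y'F'+q^2(1/m)'=m'\,(\nu^2-q^2/m^2).$$

Since $q$ and $\nu$ are independent of $w$, the vanishing of either factor gives $m'=0$. Then $F'=\nu m\,(1/Y')'$, which contradicts (8). ∎

The involution $w\mapsto2ih(t)-w$ sends $Z$ to $2id-Y$ and $E$ to $-F$, so it exchanges $L_0$ and $L_1$. Therefore $Y$ is algebraic over $L_0$, and

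$$n:=[L_0(Y):L_0]=[L_1(Z):L_1].\tag{13}$$

The elements of $L_0$ are meromorphic on $\Delta\times S_H$, and $w\mapsto-w$ preserves $L_0$. Consider, near $(t_0,-ih_0)$, the function

$$Y_-(t,w)=-Y(t,-w)=Z(t,w+2ih)-2id.$$

It also has degree $n$ over $L_0$. Substituting $-w$ for $w$ in (A) gives

$$\partial_tY_-+\nu(Z+Y_--2w)Y_-'=E.\tag{14}$$

When $\sigma=0$, the same substitution shows that (B) holds with $Y$ replaced by $Y_-$ (also in $D$ and $J$) and with $g$ replaced by $-g$.

## 5. Absence of singularities

Let $t_1\in\Delta$, let $a(t)$ be holomorphic near $t_1$, and put $X=w-a(t)$. Let $\mathbb K$ be the algebraic closure of the field of meromorphic germs at $t_1$. Let $\mathcal P$ be the field of Puiseux series in $X$ over $\mathbb K$.

We write $\operatorname{ord}$ for the lowest exponent of $X$, and call a series *regular* if it lies in $\mathbb K[[X]]$. A dot denotes differentiation of the coefficients in $t$, which does not lower the order. Thus $\partial_tG=\dot G-\dot aG'$.

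**Lemma 5.** *Suppose the differential field $L_1(Z)$ is embedded in $\mathcal P$ over $k$, with $Y$ and $F$ regular. Then $Z$ is regular.*

Note that $L_1(Z)$ contains $L_0$, because $E=DY$. The embedding extends to $\sqrt J$.

*Proof.* We have $DG=\dot G+\beta G'$, where $\beta=\nu(Z+Y-2w)-\dot a$. If $\operatorname{ord}Z<0$, the term $\nu ZZ'$ in $\dot Z+\beta Z'=F$ has strictly lower order than all the others. Hence $\operatorname{ord}Z\ge0$. Put

$$\alpha=\operatorname{ord}Z'>-1,\qquad m=\operatorname{ord}Y'\in\mathbb Z_{\ge0}.$$

By (6), $\operatorname{ord}\Theta'>-1$. Hence $\operatorname{ord}\Theta\ge0$.

Suppose that $Z$ is not regular. If $\alpha$ is an integer, write

$$Z'=cX^\alpha(1+\cdots+\theta X^\gamma+\cdots),$$

where $\gamma>0$ is the least nonintegral exponent in the bracket and $\theta\ne0$. Then $Z'Q_2+Q_1$ has no nonintegral exponent below $\gamma$. So, for integral $\alpha$,

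$$\Theta\text{ has no nonintegral exponent below }\gamma+1.\tag{15}$$

### The case $\sigma>0$

Write $J=jX^{\alpha+m}+\cdots$.

Suppose $\alpha=m$. Then $\operatorname{ord}\kappa>-1-m$ and $\operatorname{ord}(1/J)=-2m$, so $\operatorname{ord}\Theta\ge0$ forces $m=0$. The coefficient of $X^{\gamma-1}$ in $\Theta$ is then $i\sigma j^{-1/2}\gamma\theta\ne0$. This contradicts (15).

Suppose $\alpha\ne m$. Then $\operatorname{ord}\kappa=-1-(\alpha+m)/2<0$, so the leading terms of $q^2/J$ and $2\sigma\kappa$ must cancel:

$$\alpha+m=2,\qquad q^2/j=-i\sigma j^{-1/2}(\alpha-m).$$

So $\alpha$ is an integer and $\alpha-m=\pm2$. The coefficient of $X^{\gamma-2}$ in $\Theta$ is

$$-\frac{q^2\theta}j+i\sigma j^{-1/2}\theta\Big(\gamma-\frac{\alpha-m}2\Big)=i\sigma j^{-1/2}\theta\,(\gamma\pm1)\ne0.$$

This again contradicts (15).

### The case $\sigma=0$

**Step 1: the singularity is a square root.** From $\operatorname{ord}\Theta\ge0$ we get $\alpha+m\le0$, so $m=0$ and $-1<\alpha\le0$. If $\alpha=0$, then $\Theta$ contains $X^\gamma$, contrary to (15). Hence $Z=z_0+z_1X^{\alpha+1}+\cdots$ with $z_1\ne0$ and $-1<\alpha<0$.

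The equation $\beta Z'=F-\dot Z$ gives $\operatorname{ord}\beta\ge-\alpha>0$. So $\beta=\nu(Z-z_0)+O(X)$, and $\alpha+1\ge-\alpha$. Equation (6) gives $-\alpha-1=\operatorname{ord}\Theta'\ge\alpha$. Thus $\alpha=-\frac12$.

Put $s=X^{1/2}$. The symbols $O$ and $o$ below refer to formal orders. The equation $\beta Z'=F-\dot Z$ now gives $\frac\nu2((Z-z_0)^2)'=\frac\nu2z_1^2+O(s)$. With $Y=y_0+y_1X+\cdots$ and $E=\dot Y+\beta Y'$, we obtain

$$
\begin{gathered}
Z=z_0+z_1s+z_2s^2+o(s^2),\qquad \beta=\nu z_1s+O(s^2),\\
E=e_0+e_1s+e_2s^2+o(s^2),\qquad e_0=\dot y_0,\qquad e_1=\nu z_1y_1\ne0 .
\end{gathered}
$$

**Step 2: partners.** Keep $Z$ and $E$ fixed. For $W\in\mathcal P$ put

$$\beta_W=\beta+\nu(W-Y),\qquad G=\beta_WZ'W'.$$

For $\varepsilon=\pm1$, call $W$ an *$\varepsilon$-partner* if $W'\ne0$ and

$$\dot W+\beta_WW'=E,\tag{16}$$

$$Z'(\ddot W-i\varepsilon g)+W'(\ddot Z+i\varepsilon g)+2\dot G+\Big(\beta_WG+\frac{q^2}{Z'W'}\Big)'=0.\tag{17}$$

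Expanding $D^2$ shows that (17) is exactly (B) with $(Y,g)$ replaced by $(W,\varepsilon g)$. So $Y$ is a $(+1)$-partner. It is not a $(-1)$-partner, because $g(Z'-Y')\ne0$.

Elements of $L_1$ have only integral exponents. So $Z\notin L_1$, and $n\ge2$ in (13). The minimal polynomial of $Y$ over $L_0$ has $n$ distinct roots in $\mathcal P$, and each is a $(+1)$-partner. Likewise each of the $n$ roots of the minimal polynomial of $Y_-$ is a $(-1)$-partner. Hence

$$\text{there are at least two partners of each sign.}\tag{18}$$

We shall contradict (18). Every partner has nonnegative order, by the argument used for $Z$. By (16), the difference $\delta=W_2-W_1$ of two partners satisfies

$$\dot\delta+\beta_{W_2}\delta'+\nu\delta W_1'=0.\tag{19}$$

Say that a partner $W\ne Y$ is of the *first kind* if its constant term is $y_0$, and of the *second kind* otherwise.

**Step 3: partners of the first kind.** Apply (19) to $\delta=W-Y$, which has positive order. It gives $\operatorname{ord}\beta_W\ge1$, so

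$$W=y_0-z_1s+O(s^2).$$

Then $G=O(1)$, and the last bracket in (17) is $O(s^2)$. The coefficient of $s^{-1}$ in (17) gives

$$\ddot y_0-\ddot z_0=2i\varepsilon g.\tag{20}$$

There is at most one partner of this kind. Indeed, for two distinct ones the last term in (19) would have order $\operatorname{ord}\delta-\frac12$, while the other two terms have order at least $\operatorname{ord}\delta$.

**Step 4: partners of the second kind.** Let $W_0\ne y_0$ be the constant term of $W$. Then $\beta_W$ has constant term $\beta_0=\nu(W_0-y_0)\ne0$. By (16), $\operatorname{ord}W'\ge0$, and therefore

$$\beta_WW'=(e_0-\dot W_0)+e_1s+O(s^2).$$

If $\dot W_0\ne e_0$, then $(\beta_WG)'$ has a nonzero $s^{-3}$ term, while everything else in (17) is $O(s^{-1})$. Hence $\dot W_0=e_0$ and $W=W_0+O(s^3)$. It follows that

$$\beta_W=\beta_0+\nu z_1s+O(s^2),\qquad G=(E-\dot W)Z'=j_0+j_1s+o(s),$$

where $j_0=\frac12e_1z_1\ne0$ and $j_1=e_1z_2+\frac12e_2z_1$ do not depend on $W$.

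The last bracket in (17) equals $\beta_W(G+q^2/G)$. So the coefficient of $s^{-1}$ in (17) gives

$$z_1(\dot e_0-i\varepsilon g)+\nu z_1\Big(j_0+\frac{q^2}{j_0}\Big)+\beta_0\Gamma=0,\qquad \Gamma:=j_1\Big(1-\frac{q^2}{j_0^2}\Big).$$

For $W=Y$ we have $G=j_0+O(s)$, and the same computation gives this relation with $\varepsilon=1$ and $\beta_0=0$. Subtracting the two relations,

$$\beta_0\Gamma=i(\varepsilon-1)gz_1.\tag{21}$$

A partner of the second kind is determined by $\beta_0$. Indeed, for two distinct ones with the same $\beta_0$, the difference $\delta$ has positive order. The middle term of (19) then has order $\operatorname{ord}\delta-1$, while the other two terms have order at least $\operatorname{ord}\delta$.

**Step 5: the count.** By Steps 3 and 4, in particular (21), there is at most one $(-1)$-partner of each kind. By (18), both kinds occur. Hence

$$\ddot y_0-\ddot z_0=-2ig\qquad\text{and}\qquad\Gamma\ne0.$$

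Since $g\neq0$, (20) now excludes $(+1)$-partners of the first kind, and (21) excludes those of the second kind. So $Y$ is the only $(+1)$-partner. This contradicts (18). ∎

## 6. Continuation to the whole plane

**Lemma 6.** *$f$ and $E$ extend holomorphically to $\Delta\times\mathbb C$.*

*Proof.* It suffices to extend them from $\Delta\times S_H$ to $\Delta\times S_{H+h_0}$, and then to iterate.

By the bound on $h-h_0$ in Lemma 3, $Y$ and $F$ are holomorphic on $\Delta\times T$, where $T=\{h_0<\operatorname{Im}w<H+h_0\}$. Clear denominators in the minimal polynomial of $Z$ over $L_1$, so that its coefficients are holomorphic on $\Delta\times T$. Let $\Sigma$ be the analytic curve on which its leading coefficient or its discriminant vanishes. Then $Z$ continues analytically along every path in $(\Delta\times T)\setminus\Sigma$.

For all $t_1\in\Delta$ outside a countable set, the line $t=t_1$ meets $\Sigma$ only at smooth points, and transversally. Near such a point $\Sigma$ is a graph $w=a(t)$. Each continuation of $Z$ there is a convergent Puiseux series in $w-a(t)$, with coefficients holomorphic in $t$.

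Continuation followed by expansion embeds $L_1(Z)$ in $\mathcal P$, with $Y$ and $F$ regular. By Lemma 5, every branch of $Z$ is holomorphic at the point. Since $T$ is simply connected, $Z(t_1,\cdot)$ extends holomorphically to $T$, and by oddness to $S_{H+h_0}$.

Thus the Fourier coefficients of $f$ satisfy

$$\limsup_{j\to\infty}\ j^{-1}\log|f_j(t)|\le-(H+h_0)$$

for almost every $t\in\Delta$. The functions $j^{-1}\log|f_j|$ are subharmonic and locally uniformly bounded above. By the submean inequality and Fatou's lemma, the bound holds for every $t$. By Hartogs' lemma it holds locally uniformly. So $f$ is holomorphic on $\Delta\times S_{H+h_0}$. The same follows for $E$ from $E=DY$ and oddness. ∎

## 7. A Liouville argument

Put

$$\delta=Y_--Y=f(t,w+2ih)-f(t,w-2ih)-4i(d-h),$$

$$B=b/\nu=f(t,w)+f(t,w-2ih)+2i(d-h).$$

By Lemma 6, (A) and (14) hold on all of $\Delta\times\mathbb C$. Subtracting $DY=E$ from (14) gives

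$$(\delta^2+2B\delta)'=2(f'-1)\delta-2\delta_t/\nu.\tag{22}$$

**Lemma 7.** *For $t$ near $t_0$, $f(t,\cdot)$ is a trigonometric polynomial of bounded degree.*

*Proof.* Fix a closed disc $|t-t_0|\le\rho\le1$ in $\Delta$, and put $\theta(t)=\rho-|t-t_0|$. Constants below are independent of $t$ and $r$. Let

$$N(t,r)=\max_{\operatorname{Im}w=r}|\delta(t,w)|.$$

Given $r\ge2h_0$, choose $t_r$ in the disc maximizing $\theta(t)N(t,r)$. The maximum is positive, since the surface is not flat. Write $\theta=\theta(t_r)$, $N=N(t_r,r)$ and $\ell=\operatorname{Re}h(t_r)\in[h_0/2,3h_0/2]$. Define

$$m(y)=\max\Big(\frac1\theta,\ \max_{\operatorname{Im}w=y}|f(t_r,w)|\Big).$$

By the oddness of $f$ and the three-lines theorem, $\log m$ is even and convex.

For $|t-t_r|\le\theta/2$ we have $N(t,r)\le2N$. At $t=t_r$ and on the line $\operatorname{Im}w=r$, Cauchy's estimates therefore give

$$|\delta_t|\le4N/\theta,\qquad |B|+|f'-1|\le C\,m(r+\ell).$$

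Let $\delta_*$ be a value of $\delta$ of modulus $N$ on this line. Integrating (22) over at most one period yields

$$|\delta^2-\delta_*^2|\le CN\,m(r+\ell)\quad\text{on the line}.$$

If the right side is at most $N^2/2$, then by continuity $\operatorname{Re}(\delta/\delta_*)\ge\frac12$ on the whole line. The mean of $\delta$ is $-4i(d-h)$, so in this case $N\le C$. Since $m\geq1$, in either case

$$N\le C\,m(r+\ell).$$

By the definition of $\delta$, this implies $m(r+2\ell)\le C\,m(r+\ell)$. Convexity then bounds the slope of $\log m$ on $[0,r+\ell]$ by a constant $C_1$. Since $m(0)\le C/\theta$, we obtain $\theta N\le Ce^{C_1r}$. By the choice of $t_r$,

$$\theta(t)N(t,r)\le Ce^{C_1r}\qquad\text{for all }|t-t_0|\le\rho\text{ and }r\ge2h_0.$$

The coefficient of $e^{-ijw}$ in $\delta$ is $2\sinh(2jh)f_{-j}$ for $j\geq1$, and its modulus is at most $e^{-jr}N(t,r)$. Letting $r\to\infty$ gives $f_{\pm j}=0$ for $j>C_1$. ∎

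**End of the proof of Proposition 2.** Since the surface is not flat, Lemma 7 gives a largest $j\ge1$ with $f_{-j}\not\equiv0$. Put $A=e^{2jh}$. The coefficient of $e^{-2ijw}$ in (22) gives

$$f_{-j}^2\,(A-A^{-1})(A+1+A^{-1})=0.$$

For real $t$ we have $A>1$, so $f_{-j}\equiv0$, a contradiction.

The standing assumption of §2 is therefore false, and $\nu\equiv0$. As shown in §2, the solution is then a traveling wave. This proves Proposition 2 and Theorem 1. ∎
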